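\documentclass[12pt]{amsproc}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{mtheorem}{Main Theorem}
\newtheorem{ptheorem}[theorem]{Parity Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\A{{\mathcal A}}
\def\E{{\mathcal E}}
\def\F{{\mathcal F}}
\def\LL{{\mathcal L}}
\def\IH{\mathcal{IH}}
\def\IC{\mathcal{IC}}
\def\b{^{\scriptscriptstyle\bullet}}
\def\CC{{\mathbb C}}
\def\TT{{\mathbb T}}
\def\QQ{{\mathbb Q}}
\def\RR{{\mathbb R}}
\def\mm{{\mathfrak m}}
\def\eps{\varepsilon}
\def\pr{{\rm pr}}
\def\longto{\longrightarrow}

\begin{document}

\title[Minimal Extension Sheaves and Toric Varieties]
{Minimal Extension Sheaves and Toric Varieties:\\ A Direct Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
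Barthel, Brasselet, Fieseler, and Kaup proved that the equivariant
intersection cohomology of a toric variety is a minimal extension sheaf
on its fan. We give a short proof, valid for every rational fan, that
uses neither the decomposition theorem, nor any hard Lefschetz theorem,
nor the theory of weights. A comparison of degrees reduces the theorem
to the vanishing of local intersection cohomology in odd degrees. We
obtain that vanishing from the classical K\"ahler identities, applied to
an explicit metric on the dual cone.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

\noindent Much of the topology of a toric variety $X_\Delta$ can be read
off from its fan~$\Delta$. If $\Delta$ is simplicial, the rational
cohomology, taken equivariantly for the acting torus~$\TT$, is the
algebra of piecewise polynomial functions on~$\Delta$. For general fans,
the invariant with an equally good description is equivariant
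\emph{intersection} cohomology. That description, found by Barthel,
Brasselet, Fieseler, and Kaup \cite{BBFK1}, underlies the combinatorial
intersection cohomology of fans \cite{BBFK2}.

To state it, topologize $\Delta$ by declaring the subfans to be open.
Let $\A\b$ be the sheaf of rational piecewise polynomial functions, with
linear functions in degree~$2$. Let $A\b$ be the algebra of global
polynomials and $\mm := A^{>0}$. A cone $\sigma$ also stands for the fan
of its faces, and $\partial\sigma$ for the fan of its proper faces. A
sheaf $\E\b$ of graded $\A\b$-modules is a \emph{minimal extension
sheaf} if the following hold:\footnote{The zero cone has empty boundary
and is understood to be excluded from (LME); this is explicit in
\cite{BBFK2}.}

\begin{description}
\item[(N)] $\E\b(o) \cong \QQ$, in degree $0$, for the zero cone $o$.
\item[(PF)] Every $\E\b(\sigma)$ is a free $\A\b(\sigma)$-module.
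\item[(LME)] For $\sigma \ne o$, restriction induces a bijection
$$
 \E\b(\sigma)/\mm\,\E\b(\sigma) \longto
 \E\b(\partial\sigma)/\mm\,\E\b(\partial\sigma)\,.
$$
\end{description}

\begin{mtheorem}[\cite{BBFK1}]
For every rational fan $\Delta$, the presheaf
$\IH\b_\TT \colon \Lambda \mapsto IH\b_\TT(X_\Lambda;\QQ)$ is a sheaf of
$\A\b$-modules, and it is a minimal extension sheaf.
\end{mtheorem}

The original proof applies the decomposition theorem twice, once
equivariantly. It also needs the theorem of Jurkiewicz and Danilov, the
hard Lefschetz theorem for intersection cohomology, and a computation of
equivariant Chern classes. The local statement goes back to Bernstein
and Lunts \cite{BeLu}; its shorter proof by Braden and MacPherson
\cite[\S3]{BrMPh} rests on mixed Hodge modules. The computation of the
local intersection cohomology of toric varieties in \cite{Fi},
\cite{DeLo}, and more recently \cite{Sai}, depends on results of the
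same depth. There are combinatorial substitutes for these tools, namely
Ishida's ``diagonal theorems'' \cite{Is} and Karu's hard Lefschetz
theorem \cite{Ka}, each of which requires a substantial theory of its
own.

The proof given here uses none of these results, and no resolution or
subdivision. Its inputs are the topological properties of intersection
cohomology recalled in section~0, the K\"ahler identities, and the
density of test forms on a complete manifold. The idea is as follows. An
affine toric variety with a fixed point is a family of compact tori over
the dual cone. An invariant form thus has a degree~$p$ along the tori
and a degree~$q$ along the cone. For a suitable metric, one integration
by parts shows that closed square integrable forms with $p \ne q$ are
exact. Hence there is no cohomology in odd degrees, and the Main Theorem
follows formally.

Several ideas are borrowed. The formal part is close to the argument of
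\cite{BrMPh}, with parity in place of weights, as in the theory of parity
sheaves \cite{FiWi}. The estimate is that of Donnelly and Fefferman
\cite{DoFe} in the form given by Gromov \cite{Gr}; we include its proof.
Related vanishing theorems for Hessian metrics are due to Shima \cite{Sh}
and, on convex cones, to Akagawa \cite{Ak}. Toric metrics in moment
coordinates come from \cite{Gu}, and the passage to the dual torus is the
one used in semi-flat mirror symmetry \cite{Le}. Comparing $L^2$ and
intersection cohomology by a local calculation is the method of Cheeger
\cite{Ch} and Zucker \cite{Zu}. Estimates of the above type serve that
purpose in \cite{SaSt} and \cite{Oh}, and dilations do in \cite{Lo}. What
we have not found in the literature is the application of these methods
to arbitrary toric singularities in sections 2--4.

Section~0 fixes the notation. In section~1, we state the Parity Theorem
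and deduce the Main Theorem from it. Section~2 introduces the metric and
its sheaf of square integrable forms, and section~3 contains the
estimate. In section~4, we identify that sheaf with the intersection
complex and obtain the Parity Theorem.

\setcounter{section}{-1}
\section{Preliminaries}

\subsection*{0.A Toric Varieties}
Let $\TT \cong (\CC^*)^n$ have character lattice $M$ and dual
lattice~$N$. A cone $\sigma$ determines the sublattice $N_\sigma$ of
points in its linear span, a subtorus $\TT_\sigma$, and the quotient
$A\b_\sigma := \A\b(\sigma) = H\b(B\TT_\sigma)$ of
$A\b = S\b(M_\QQ) = H\b(B\TT)$. Let $Z_\sigma$ be the affine
$\TT_\sigma$-toric variety of $\sigma$, let $x_\sigma$ be its fixed
point, and put $Z^*_\sigma := Z_\sigma \setminus \{x_\sigma\}$. A
splitting $\TT = \TT' \times \TT_\sigma$ gives
\begin{equation}\label{split}
 (X_\sigma, X_{\partial\sigma}) \cong \TT' \times (Z_\sigma, Z^*_\sigma)\,.
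\end{equation}

Suppose that $\dim\sigma = n > 0$, and write $Z$, $Z^*$, $x$ without the
index. Let $\ell_1, \dots, \ell_r \in N$ be the primitive generators of
the rays of $\sigma$, regarded as linear forms on $M_\RR$, and set
$$
 \ell := \ell_1 + \dots + \ell_r\,, \qquad
 \sigma^\vee := \{\ell_1 \ge 0, \dots, \ell_r \ge 0\}\,, \qquad
 S := N_\RR/N\,.
$$
Polar coordinates and the moment map \cite[\S\S4.1--4.2]{Fu} provide a
homeomorphism
\begin{equation}\label{model}
 Z \cong (\sigma^\vee \times S)/\!\sim\;.
\end{equation}
Here, for each face $\tau$ of $\sigma$, the fibres over the relative
interior of $\sigma^\vee \cap \tau^\perp$ are divided by the subtorus
$(N_\tau)_\RR/N_\tau$, and together they form the orbit $O_\tau$. We
always work in this model, with points written $(y,\theta)$. The
\emph{dilations} $\delta_t(y,\theta) := (e^t y, \theta)$ exhibit $Z$ as
the open cone over $Y := \{\ell = 1\}$, a compact oriented pseudomanifold
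of dimension $2n-1$ whose strata have even codimension. The sets
$U_a := \{\ell < a\}$ are relatively compact and form a neighbourhood
basis of~$x$.

\subsection*{0.B Intersection Cohomology}
We use the middle perversity, and the intersection complex $\IC\b$ starts
in degree~$0$. It is compatible with restriction to open subsets and with
pull-back to a product with~$\RR^k$. For this and the next two facts, see
\cite{GoMPh} and \cite[Ch.~V]{Bo}.

First, the cone formula says that $IH^k(Z) = H^k(\IC\b_x)$ restricts
isomorphically to $IH^k(Z^*) = IH^k(Y)$ for $k<n$ and is zero otherwise.
By Poincar\'e duality, $IH^k(Y)$ is dual to $IH^{2n-1-k}(Y)$. Thus
\begin{equation}\label{cone}
 IH^k(Z) = 0 \ \text{ for } k \ge n\,, \qquad
 IH^k(Z,Z^*) \cong IH^{2n-k}(Z)^* \ \text{ for all } k\,.
\end{equation}

Second, let $\F\b$ be a bounded complex of sheaves in non-negative
degrees on a toric variety. It is quasi-isomorphic to $\IC\b$ if and only
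if it resolves the constant sheaf on the open orbit and, at each point
$z$ of an orbit $O$ of complex codimension $s>0$, it satisfies
\begin{description}
\item[(IC1)] $H^k(\F\b_z) = 0$ for $k \ge s$;
\item[(IC2)] the map
$H^k(\F\b_z) \to \varinjlim_{U \ni z} H^k(U \setminus O, \F\b)$ is
bijective for $k<s$.
\end{description}

Finally, $IH\b_\TT(X)$ is the limit of $IH\b(E_m\TT \times_\TT X)$, where
$E_m\TT := (\CC^{m+1} \setminus \{0\})^n$; in each degree, these groups
are eventually constant. It therefore has excision and the exact
sequences of pairs and of Mayer--Vietoris for invariant open subsets. The
projection to $B\TT$ yields the $A\b$-module structure and the Leray
spectral sequence
\begin{equation}\label{leray}
 A\b \otimes IH\b(X,U) \Longrightarrow IH\b_\TT(X,U)\,.
\end{equation}

\section{Pointwise Freeness and Local Minimal Extension}

\noindent Call a graded vector space \emph{even} if it vanishes in odd
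degrees. The following statement, which corresponds to
\cite[Thm.~4.4]{BBFK1}, will be proved in sections 2--4 independently of
the present section.

\begin{ptheorem}\label{parity}
For every cone $\sigma$, the space $IH\b(Z_\sigma)$ is even.
\end{ptheorem}

\begin{proof}[Proof of the Main Theorem]
Write $E\b_\Lambda := IH\b_\TT(X_\Lambda)$ and
$K\b_\sigma := IH\b_\TT(X_\sigma, X_{\partial\sigma})$, and let
$s := \dim\sigma$. By \eqref{split}, we have
$$
 E_m\TT \times_\TT X_\sigma \cong
 E_m\TT' \times (E_m\TT_\sigma \times_{\TT_\sigma} Z_\sigma)\,,
$$
and likewise for $X_{\partial\sigma}$. The manifold $E_m\TT'$ is
$2m$-connected, so
$$
 E\b_\sigma \cong IH\b_{\TT_\sigma}(Z_\sigma)\,, \qquad
 K\b_\sigma \cong IH\b_{\TT_\sigma}(Z_\sigma, Z^*_\sigma)\,,
$$
with $A\b$ acting through $A\b_\sigma$. For $\sigma = o$, this gives
$K\b_o = E\b_o = \QQ$, whence (N). For $s>0$, Theorem~\ref{parity} and
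\eqref{cone} show that both spectral sequences \eqref{leray} for
$\TT_\sigma$ are concentrated in even degrees and hence degenerate.
Together with the degree bounds in \eqref{cone}, this yields:
\begin{enumerate}
\item[(a)] $E\b_\sigma \cong A\b_\sigma \otimes IH\b(Z_\sigma)$ is free
over $A\b_\sigma$, with generators in degrees $<s$;
\item[(b)] $K\b_\sigma$ is even and vanishes in degrees $\le s$.
\end{enumerate}
In particular, (PF) holds.

If $\sigma$ is a maximal cone of a subfan $\Lambda$, excision gives an
exact sequence
$K^k_\sigma \to E^k_\Lambda \to E^k_{\Lambda \setminus \{\sigma\}}$. By
induction on the number of cones, every $E\b_\Lambda$ is even. The
Mayer--Vietoris sequences therefore break up into short exact sequences.
As $\Delta$ is finite, $\IH\b_\TT$ is a sheaf. The compatible actions of
the rings $A\b_\sigma$ on the stalks $E\b_\sigma$ make it an
$\A\b$-module. (Since $A\b \to A\b_\sigma$ is onto, this is the only such
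structure extending the action of $A\b$.)

For $s>0$, evenness also gives the exact sequence
$$
 0 \longto K\b_\sigma \longto E\b_\sigma \longto E\b_{\partial\sigma}
 \longto 0\,.
$$
By (b) and (a), we have
$K\b_\sigma \subset E^{>s}_\sigma \subset \mm E\b_\sigma$. This is (LME).
\end{proof}

\begin{remark}
A reader who grants the decomposition theorem may stop here, since
Theorem~\ref{parity} is a known consequence of it (cf.\ \cite{dCMM}). For
a projective toric resolution $\hat Z \to Z$, it makes $IH\b(Z)$ a
summand of $H\b(\hat Z)$. The latter is even, because a generic one
parameter subgroup in the interior of $\sigma$ paves the smooth variety
$\hat Z$ by affine spaces. The remaining sections remove that theorem
from the proof as well.
\end{remark}

\section{Square Integrable Forms on an Affine Toric Variety}

\noindent From now on, coefficients are complex, and $\sigma$ is an
$n$-dimensional cone as in~0.A. Let $C$ be the interior of $\sigma^\vee$,
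so that $Z^\circ := C \times S$ is the open orbit. The letter $c$ denotes
varying positive constants.

\subsection*{2.A The Metric}
For $y \in C$, consider the Euclidean structure
\begin{equation}\label{metric}
 g_y(m) := \sum_{j=1}^r \frac{\ell_j(m)^2}{\ell_j(y)^2}
 \qquad (m \in M_\RR)
\end{equation}
and its dual $g^*_y$ on $N_\RR$. The metric $g$ on $C$ is induced by the
closed embedding $(\log\ell_1, \dots, \log\ell_r) \colon C \to \RR^r$, so
it is complete. We give $Z^\circ$ the metric $g_y \oplus g^*_y$. Its
volume element is $dy\,d\theta$, for coordinates $y_\nu$, $\theta_\nu$
with respect to dual bases of $M$ and~$N$.

By \eqref{metric}, the $g^*_y$-length of $\ell_j \in N$ is at most
$\ell_j(y)$. This has two consequences. First,
\begin{equation}\label{bounds}
 |d\log\ell_j| \le 1\,.
\end{equation}
Second, since the $\ell_j$ span $N_\RR$, the vector fields generating the
action of $S$ are bounded on each $U_a$. The field generating the
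dilations has constant length $\sqrt r$.

We fix $\eps$ with $0 < r\eps < 1$, to be decreased in section~3, and
measure forms over an open set $U \subset Z$ by
$$
 \|u\|_U^2 := \int_{U \cap Z^\circ} |u|^2 \,d\mu\,, \qquad
 d\mu := (\ell_1 \cdots \ell_r)^\eps \,dy\,d\theta\,.
$$
We write $u \in L^2(U)$ if this is finite. A form has \emph{type} $[p,q]$
if it can be written
\begin{equation}\label{type}
 u = \sum_{|I|=p,\ |J|=q} u_{IJ}(y)\, dy_J \wedge d\theta_I\,.
\end{equation}
Every $S$-invariant form is an orthogonal sum of such forms, and $d$ maps
type $[p,q]$ to type $[p,q+1]$. Since $g_{e^ty} = e^{-2t}g_y$, the
dilations are isometries of $C$, and a form of type $[p,q]$ satisfies
$|\delta_t^*u| = e^{pt}\,|u| \circ \delta_t$. As
$\delta_t^*\mu = e^{(n+r\eps)t}\mu$, we get
\begin{equation}\label{scale}
 \|\delta_t^*u\|_U = e^{\kappa t}\,\|u\|_{\delta_t(U)}\,, \qquad
 \kappa := p - \tfrac12(n+r\eps)\,.
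\end{equation}
We have $\kappa>0$ if $2p>n$, and $\kappa<0$ if $2p \le n$. The only
purpose of $\eps$ is to exclude $\kappa = 0$.

\subsection*{2.B The Sheaf}
For $U \subset Z$ open, let $\LL^k(U)$ consist of the measurable
$k$-forms $u$ on $U \cap Z^\circ$ such that $u$ and its distributional
derivative $du$ are square integrable near every point of $U$. This
defines a complex of sheaves $\LL\b = \LL\b_\sigma$ on~$Z$. With the same
$\eps$, each face $\tau$ has its complex $\LL\b_\tau$ on $Z_\tau$, where
$\LL\b_o := \CC$.

\begin{lemma}\label{local}
{\rm i)} Near a point $z \in O_\tau$, the stratified space $Z$ can be
identified with an open subset of $Z_\tau \times \RR^{2(n-\dim\tau)}$ in
such a way that pull-back of forms is a quasi-isomorphism
$\pr^{-1}\LL\b_\tau \to \LL\b$.

{\rm ii)} The sheaves $\LL^k$ are fine.
\end{lemma}

\begin{proof}
i) A splitting $N = N_\tau \oplus N'$ splits $M_\RR$ and $S$; write
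$m = (m_\tau, m')$ for $m \in M_\RR$. Near $z$, the functions $\ell_j(y)$
with $\ell_j \notin \tau$ are bounded away from zero, so \eqref{model}
gives the product decomposition. Let $g^\tau$ be the part of the sum
\eqref{metric} with $\ell_j \in \tau$; this is the metric belonging
to~$\tau$. Since all $\ell_j(y)$ are also bounded above near $z$, we
have, for a fixed Euclidean norm,
$$
 g^\tau \le g \le g^\tau + c\,|m|^2\,, \qquad
 |m|^2 \le c\,g\,, \qquad |m_\tau|^2 \le c\,g^\tau\,.
$$
Thus $g$ and $g^\tau + |m'|^2$ agree up to bounded factors, and so do
their duals. The same holds for the weights in $d\mu$. We may therefore
compute $\LL\b$ with the product of the metric and measure of $Z_\tau$
and the Euclidean ones.

It remains to apply the $L^2$ Poincar\'e lemma (cf.\ \cite{Ch}) to product
neighbourhoods, one interval at a time. On a product $W \times (0,1)$
with last coordinate $t$, set
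$$
 Ru := \int_0^1 u|_{t=b}\;db\,, \qquad
 Hu := \int_0^1 \Bigl( \int_b^t
 (\iota_{\partial/\partial t}u)(t')\,dt' \Bigr) db\,.
$$
These operators are bounded in $L^2$ by the Cauchy--Schwarz inequality.
They satisfy $dR = Rd$, $R\,\pr^* = 1$, and $dH + Hd = 1 - \pr^*R$ on
smooth forms, and hence by regularization whenever $u, du \in L^2$. So
$\pr^*$ is a homotopy equivalence.

ii) In such a product, multiply a cut-off function of
$\sum_{\ell_j \in \tau}\ell_j$ by a smooth bump function on the Euclidean
factor. We obtain bump functions at $z$ with arbitrarily small support.
They are continuous on $Z$, smooth on $Z^\circ$, and have bounded
differential by \eqref{bounds}. The resulting partitions of unity act
on~$\LL^k$.
\end{proof}

\section{Vanishing off the Diagonal}

\noindent The central step of the proof is the following result.

\begin{proposition}\label{diag}
Let $\eps$ be sufficiently small, let $p \ne q$, and fix a sign~$\pm$. If
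$u$ is a closed form of type $[p,q]$ with $e^{\pm\ell}u \in L^2(Z)$, then
$u = dv$ for a form $v$ of type $[p,q-1]$ with
$e^{\pm\ell}v \in L^2(Z)$.
\end{proposition}

For $q=0$, this means $u=0$. We derive the proposition from the estimate
of \cite{DoFe} and \cite{Gr}, perturbed by a weight. In the lemma, norms
refer to the Riemannian volume.

\begin{lemma}\label{gap}
Let $D$ be a complete K\"ahler manifold of complex dimension $n$ whose
K\"ahler form is $\omega = d\eta$ with $\eta$ bounded. Let $w$ be a
smooth real function with $\sup|dw|$ sufficiently small. Then every
$\bar\partial$-closed form $\alpha$ of degree $k \ne n$ with
$e^w\alpha \in L^2$ can be written $\alpha = \bar\partial\beta$ with
$e^w\beta \in L^2$.
\end{lemma}

\begin{proof}
Let $L := \omega\wedge{}$. The K\"ahler identities \cite[Ch.~VI]{Dem} say
that $[L,L^*] = k-n$ on $k$-forms, that $\partial$ and $\bar\partial$
have the same Laplacian, and that $[d,L^*]$ and $[d^*,L]$ are constant
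linear combinations of $\partial$, $\bar\partial$, and their adjoints.
For a smooth $k$-form $f$ with compact support, the norms of $df$,
$d^*f$, $dL^*f$, and $d^*Lf$ are therefore at most $c\,Q(f)$, where
$Q(f) := \|\bar\partial f\| + \|\bar\partial^*f\|$. From
$Lf = d(\eta\wedge f) + \eta\wedge df$, and the same formula for $L^*f$
in place of $f$, we get
\begin{align*}
 \|Lf\|^2 &= \langle \eta\wedge f,\, d^*Lf \rangle
            + \langle \eta\wedge df,\, Lf \rangle\,,\\
 \|L^*f\|^2 &= \langle \eta\wedge L^*f,\, d^*f \rangle
            + \langle \eta\wedge dL^*f,\, f \rangle\,.
\end{align*}
Both quantities are at most $c\,\|f\|\,Q(f)$, and their difference is
$(n-k)\|f\|^2$. Hence $\|f\| \le c_0\,Q(f)$, with $c_0$ depending only on
$n$ and $\sup|\eta|$.

Now let $P := e^w \bar\partial\, e^{-w} = \bar\partial -
\bar\partial w\wedge{}$, with its maximal domain in $L^2$. If
$|dw| \le 1/(4c_0)$, the bounded perturbation can be absorbed, and
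$$
 \|f\| \le 2c_0\,(\|Pf\| + \|P^*f\|)\,.
$$
On a complete manifold, test forms are dense in the common domain of
$\bar\partial$ and $\bar\partial^*$ for the graph norm
\cite[Ch.~VIII, \S\S3--4]{Dem}. So the inequality holds for all $k$-forms
in the common domain of $P$ and $P^*$.

Let $f$ be a $k$-form in the domain of $P^*$, and let $f_1$ be its
orthogonal projection to $\ker P$. Since $P^2=0$, we have
$P^*f_1 = P^*f$. As $e^w\alpha \in \ker P$, it follows that
$$
 |\langle e^w\alpha, f\rangle| = |\langle e^w\alpha, f_1\rangle|
 \le 2c_0\,\|e^w\alpha\|\,\|P^*f\|\,.
$$
By the Riesz representation theorem, there is $\beta' \in L^2$ with
$\langle e^w\alpha, f\rangle = \langle \beta', P^*f\rangle$ for all
such~$f$. Then $P\beta' = e^w\alpha$, and we take
$\beta := e^{-w}\beta'$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{diag}]
We replace $S$ by the dual torus. Consider the complex manifold
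$D := C + i\,(M_\RR/2\pi M)$, with coordinates $\zeta = y + i\varphi$ and
the Hermitian metric $g_y \oplus g_y$. It is complete, because $C$ is
complete and the projection to $C$ is proper and does not increase
lengths. Its fundamental form is
$$
 \omega = \sum_j \frac{d\ell_j(y) \wedge d\ell_j(\varphi)}{\ell_j(y)^2}
 = d\eta\,, \qquad
 \eta := -\sum_j \frac{d\ell_j(\varphi)}{\ell_j(y)}\,.
$$
By \eqref{bounds}, we have $|\eta| \le r$, and
$w := \frac\eps2 \sum_j \log\ell_j(y)$ satisfies $|dw| \le r\eps/2$. Thus
Lemma~\ref{gap} applies for small~$\eps$.

To $u$ as in \eqref{type}, associate the form of bidegree $(n-p,q)$
$$
 \tilde u := \sum u_{IJ}(y)\; d\bar\zeta_J \wedge
 \iota_I(d\zeta_1 \wedge \dots \wedge d\zeta_n)
$$
on $D$, where $\iota_I$ is contraction with
$\bigwedge_{\nu \in I} \partial/\partial\zeta_\nu$. Then
$\bar\partial\tilde u = \frac12\widetilde{du}$. Let $G$ be the matrix
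of~$g_y$. Up to constant factors, the $d\theta_\nu$ and the
$\partial/\partial\zeta_\nu$ both have Gram matrix $G$, while the
$dy_\nu$ and the $d\bar\zeta_\nu$ both have Gram matrix $G^{-1}$.
Moreover, $|d\zeta_1 \wedge \dots \wedge d\zeta_n|^2 = c/\det G$, and the
volume element of $D$ is $dV = \det G\;dy\,d\varphi$. The determinants
cancel:
$$
 |e^w\tilde u|^2\,dV
 = c\,|u|^2\,(\ell_1 \cdots \ell_r)^\eps\,dy\,d\varphi\,.
$$

Since $\ell \in N$, the function $e^{\pm\ell(\zeta)}$ is well defined and
holomorphic on $D$, with absolute value $e^{\pm\ell(y)}$. So
$\alpha := e^{\pm\ell(\zeta)}\tilde u$ is $\bar\partial$-closed, has
degree $n-p+q \ne n$, and satisfies $e^w\alpha \in L^2$. The lemma gives
$\alpha = \bar\partial\beta$ with $e^w\beta \in L^2$, and we may take
$\beta$ of bidegree $(n-p,q-1)$. The translations in $\varphi$ are
holomorphic isometries preserving $w$, and they act on $\alpha$ through
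the character $e^{\pm i\ell}$. Averaging against that character, we may
assume the same for $\beta$. Then
$\beta = 2e^{\pm\ell(\zeta)}\tilde v$ for a form $v$ of type $[p,q-1]$,
and $v$ has the required properties.
\end{proof}

\section{Local Cohomology at the Fixed Point}

\noindent We now take $\eps$ so small that Proposition~\ref{diag} holds
for $\sigma$ and for each of its finitely many non-zero faces. By
Lemma~\ref{local}, ii), the groups $H^k_c(Z,\LL\b)$ are computed by
sections with compact support.

\begin{proposition}\label{stalk}
{\rm i)} $H^k(\LL\b_x) = 0$ if $k$ is odd or $k>n$.

{\rm ii)} $H^k_c(Z,\LL\b) = 0$ if $k \le n$.
\end{proposition}

\begin{proof}
We use Cartan's formula. If a vector field $\xi$ has flow $\phi_t$, then
every closed form $u$ satisfies
\begin{equation}\label{cartan}
 \phi_b^*u - u = d\,h_bu\,, \qquad
 h_bu := \int_0^b \iota_\xi\,\phi_t^*u\;dt\,;
\end{equation}
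by regularization, it suffices that $u$ be locally square integrable.

In both parts, a class is represented by a closed form $u \in L^2(U_a)$
for some~$a$; in ii), it has compact support in $U_a$. The circle factors
of $S$ preserve $\ell$, the metric, and $\mu$, and their generators are
bounded on $U_a$. Averaging \eqref{cartan} over each circle in turn, we
may assume that $u$ is invariant. Its components are again closed and
square integrable, so we may assume that $u$ has a type $[p,q]$, with
$p+q=k$.

For the dilations, whose generator is bounded, \eqref{cartan} has the
following consequence. Suppose that an open set $U$ is mapped into itself
by all $\delta_t$ with $t \ge 0$, that a form $f \in L^2(U)$ of some type
is closed, and that $\|\delta_t^*f\|_U$ decays exponentially for
$t \to +\infty$. Then the integral $h_{+\infty}f$ converges in $L^2(U)$,
and
\begin{equation}\label{infty}
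 f = -d\,h_{+\infty}f \quad\text{on } U\,.
\end{equation}
The same holds with $t \le 0$ and $-\infty$.

\smallskip
i) Here $2p>n$ or $p \ne q$. If $2p>n$, then $\kappa>0$, and
\eqref{scale} gives $\|\delta_t^*u\|_{U_a} \le e^{\kappa t}\|u\|_{U_a}$
for $t \le 0$. Thus $u = -d\,h_{-\infty}u$ on $U_a$.

If $p \ne q$, we spread $u$ over all of $Z$ by means of the homeomorphism
$$
 F \colon Z \longto U_a\,, \qquad
 (y,\theta) \longmapsto \Bigl(\frac{a\,y}{1+\ell(y)},\,\theta\Bigr)\,,
$$
which is a diffeomorphism on the open orbit. It distorts the metric and
$\mu$, in either direction, by a factor of at most $c\,(1+\ell)^c$. This
is clear along the tori and for the weight. Along $C$, it follows from
\eqref{bounds} and the identities
$$
 d\log\ell_j - F^*d\log\ell_j \;=\; \frac{d\ell}{1+\ell}
 \;=\; \sum_{j'} \ell_{j'}\,F^*d\log\ell_{j'}\,.
$$
Hence $e^{-\ell}F^*u \in L^2(Z)$. Proposition~\ref{diag} gives
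$F^*u = dv$ with $e^{-\ell}v \in L^2(Z)$. Then $(F^{-1})^*v$ is a
primitive of $u$ that is square integrable near~$x$.

\smallskip
ii) Here $2p \le n$ or $p \ne q$. If $2p \le n$, then $\kappa<0$, so
\eqref{scale} and \eqref{infty} give $u = -d\,h_{+\infty}u$ on $Z$. This
primitive vanishes outside $U_a$, since every $\delta_t^*u$ with
$t \ge 0$ does.

If $p \ne q$, Proposition~\ref{diag} gives $u = dv$ with
$e^{\ell}v \in L^2(Z)$. On $W := \{\ell > a\}$, the form $v$ is closed,
and \eqref{scale} yields
$$
 \|\delta_t^*v\|_W \le \exp(\kappa t - ae^t)\,\|e^\ell v\|_Z\,.
$$
By \eqref{infty}, we have $v = d\gamma$ on $W$ with $\gamma \in L^2(W)$.
Let $\chi$ be a smooth function of $\ell$ that equals $0$ for
$\ell \le 2a$ and $1$ for $\ell \ge 3a$. Then $v - d(\chi\gamma)$ is a
square integrable primitive of $u$ with compact support.
\end{proof}

\begin{proof}[Proof of Theorem \ref{parity}]
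It suffices to show that $\LL\b$ is quasi-isomorphic to $\IC\b$, for then
$IH\b(Z;\QQ) \otimes \CC \cong H\b(\LL\b_x)$ is even by
Proposition~\ref{stalk}, i). We use induction on $n$, the case $n=0$
being trivial.

By Lemma~\ref{local}, i) and the induction hypothesis, $\LL\b$ is locally
quasi-isomorphic to $\IC\b$ on $Z^*$. The characterization in 0.B is
local, so $\LL\b|_{Z^*} \cong \IC\b$, and only (IC1) and (IC2) at the
point $x$ remain to be checked.

Since $Z^* \cong Y \times \RR_{>0}$, the sets $Z^*$,
$U_a \setminus \{x\}$, and $\{\ell>a\}$ all have $\LL\b$-cohomology
$IH\b(Y)$, compatibly with restriction. Consequently, the maps
$H\b_{\{x\}}(Z,\LL\b) \to H\b_{\{\ell \le a\}}(Z,\LL\b)$ are bijective.
Letting $a \to \infty$, we obtain
$H\b_{\{x\}}(Z,\LL\b) \cong H\b_c(Z,\LL\b)$. The exact sequence of local
cohomology at $x$ thus reads
$$
 H^k_c(Z,\LL\b) \longto H^k(\LL\b_x) \longto IH^k(Y) \longto
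 H^{k+1}_c(Z,\LL\b)\,.
$$
By Proposition~\ref{stalk}, ii), the middle arrow is bijective for $k<n$,
which is (IC2), and it is injective for $k=n$.

Proposition~\ref{stalk}, i) gives (IC1), except in degree $k=n$ when $n$
is even. In that case $n-1$ is odd, so
$IH^{n-1}(Y) \cong H^{n-1}(\LL\b_x) = 0$. Poincar\'e duality on $Y$ gives
$IH^n(Y)=0$, and the injectivity just noted gives $H^n(\LL\b_x)=0$.
\end{proof}

This completes the proof of the Main Theorem.

\end{document}
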